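\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{rmk}{Remark}
\newtheorem{cond}{Condition}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{Hypersurfaces of fixed degree with many general multiple points:
the Fr\"oberg--Iarrobino formula in high dimension and its applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cL$ be the space of complex forms of degree $d$ in $n$ variables with prescribed multiplicities at general points. The Fr\"oberg--Iarrobino formula predicts $\dim\cL$. We fix $d$, let $n$ grow, and allow any number of points with any multiplicities. We prove that the formula is exact outside a critical window of vanishing relative width, and correct up to $o(n^d)$ inside it.

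In particular, the largest number of general points at which a hypersurface of degree $d$ can have multiplicity $m$ is $(\tau+o(1))n^{p}$, where $p=d-m+1$ and $\tau$ is the least positive zero of $\sum_k(-\theta)^k/(k!\,(d-pk)!)$. This covers the range $d\le 2m-2$, where the conditions imposed by different points are dependent and the parameter count gives the wrong constant. For quartics with triple points, $\tau=\frac12-\frac1{\sqrt6}$. As further applications, we determine the whole Hilbert series of the ideal of $(\theta+o(1))n^p$ general $p$-th powers of linear forms for every $\theta$ outside an explicit sequence, and we bound the degree of hypersurfaces with many general points of multiplicity one less than the degree. The proof is a spectral analysis of a random Koszul complex.
\end{abstract}

\section{Introduction}

Counting the polynomials that vanish to prescribed orders at general points is a classical problem of projective geometry. It underlies multivariate Hermite interpolation, the Waring problem for forms and the study of secant varieties. The readers may consult \cite{Ia,Ch,BDP} for background.

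For double points the problem was solved by Alexander and Hirschowitz \cite{AH95}. They also showed that, in a fixed projective space, general points of bounded multiplicity impose the expected number of conditions once the degree is large \cite{AH00}. This paper concerns the opposite regime, in which the degree $d$ is fixed and the number $n$ of variables is large. Suppose that there are $r$ points of multiplicity $m$, and let $R_j$ be the space of forms of degree $j$. By a theorem of Nenashev \cite{Ne}, the conditions have maximal rank whenever
\begin{equation}\label{nen}
\Big|r-\frac{\dim R_d}{\dim R_{m-1}}\Big|\ge\dim R_{m-1}.
\end{equation}
Blomenhofer and Casarotti \cite{BC} treat unequal multiplicities. As $n\to\infty$, (\ref{nen}) locates the largest admissible $r$ up to a factor $1+o(1)$ when $d\ge2m-1$.

When $d\le 2m-2$, maximal rank is false. The line through two of the points is a multiple line of every hypersurface in the system, so two points already impose dependent conditions. The correct answer is the subject of a conjecture, which we now recall.

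Let $R=\C[x_1,\dots,x_n]$. For $1\le p\le d$ choose $r_p$ general points of $\PP^{n-1}$ and assign to them the multiplicity $d-p+1$. Let $\cL$ be the vector space of forms of degree $d$ with at least these multiplicities. A form $F$ of degree $d$ has multiplicity at least $d-p+1$ at $[v]$ if and only if its $p$-th derivative in the direction $v$ is zero. This gives the duality of Emsalem and Iarrobino \cite{EI},
\begin{equation}\label{dual}
\dim\cL=h_d,\qquad h_j:=\dim(R/I)_j,
\end{equation}
where $I$ is generated by powers of general linear forms, $r_p$ of them with exponent $p$. Put
\begin{equation}\label{FI}
\sum_{j\ge0}a_jt^j=\frac{\prod_{p=1}^d(1-t^p)^{r_p}}{(1-t)^n},\qquad
a_j^+=\begin{cases}a_j&\text{if }a_0,\dots,a_j>0,\\0&\text{otherwise.}\end{cases}
\end{equation}
Fr\"oberg \cite{Fr} conjectured that $a_j^+$ is the Hilbert function for general forms of these degrees. Iarrobino \cite{Ia} conjectured that, with some exceptions, it is also the Hilbert function for powers of general linear forms; see \cite{Ch} for unequal exponents. In geometric terms, $a_d-1$ is the linear virtual dimension of Brambilla, Dumitrescu and Postinghel \cite{BDP}, which corrects the parameter count for the linear spaces in the base locus.

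The formula holds for at most $n+1$ points \cite{St,BDP}, and \cite{BDP} gives a further sufficient condition that bounds the sum of the multiplicities. It does not hold universally. Boij and Lundqvist \cite{BL} recently proved that it fails for $n+k$ general $p$-th powers whenever $k,p\ge2$ are fixed and $n$ is large. In a fixed degree the critical number of points has order $n^{d-m+1}$, far beyond these ranges. As far as we know, its leading constant had not been determined for any pair with $m<d\le2m-2$. These are the cases with $p\ge2$ in which Koszul relations occur, that is, $d\ge2p$. The recent large-$n$ theorem of Boij, Dannetun and Lundqvist \cite{BDL} for general forms of degree $p$ also stops at degree $2p-1$.

We prove that $h_d=a_d^+$ in every fixed degree for large $n$, except possibly in a thin window around the place where the prediction reaches zero. Three consequences follow. First, we obtain the asymptotic maximal number of general $m$-fold points on a hypersurface of degree $d$, for all $d$ and $m$. Secondly, we obtain the complete Hilbert series of ideals with a number of $p$-th powers proportional to $n^p$. Thirdly, for points of multiplicity $d-1$ we extend the non-existence statement to degrees that grow with $n$.

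The rest of the paper is arranged as follows. Section \ref{main} states the main theorem. The three applications occupy Sections \ref{equal}--\ref{monoid}, and Section \ref{numer} tabulates some thresholds. The appendix in Section \ref{app} outlines the proof and reduces it to a statement about a random ideal, which is proved in Sections \ref{limit} and \ref{random}.

\section{Main result on $\cL$}\label{main}

We keep the notation (\ref{dual})--(\ref{FI}). The word ``general'' refers to a nonempty Zariski open set of configurations.

\begin{thm}\label{T}
For every $d\ge1$ and $\varepsilon>0$ there is $n_0$ such that the following statements hold for all $n\ge n_0$ and all integers $r_1,\dots,r_d\ge0$.
\begin{itemize}
\item[(i)] If $a_d^+\ge\varepsilon n^d$, then $h_j=a_j$ for all $j\le d$. Moreover, every syzygy of degree at most $d$ among the given generators of $I$ is generated by the Koszul syzygies.
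\item[(ii)] If $a_j\le-\varepsilon n^j$ for some $j\le d$, then $h_d=0$.
\item[(iii)] In all cases, $|h_d-a_d^+|\le\varepsilon n^d$.
\end{itemize}
\end{thm}

\begin{rmk}
Parts (i) and (ii) give exact dimensions. In the window between their hypotheses we prove only (iii), and we do not decide whether $h_d=a_d^+$ there. The proof works in characteristic zero and gives no explicit value of $n_0$.
\end{rmk}

The hypotheses have a simple limiting form. For $\theta\in[0,\infty)^d$ define
\begin{equation}\label{A}
\sum_{j\ge0}A_j(\theta)t^j=\exp\Big(t-\sum_{p=1}^d\theta_pt^p\Big),\qquad
\cS=\{\theta\in[0,\infty)^d:\ A_j(\theta)>0\text{ for all }j\le d\}.
\end{equation}
Replacing $t$ by $t/n$ in (\ref{FI}) shows that
\begin{equation}\label{conv}
r_p/n^p\to\theta_p\ \text{ for all }p\quad\Longrightarrow\quad a_j/n^j\to A_j(\theta)\ \text{ for all }j.
\end{equation}

\begin{lem}\label{region}
Suppose that $A_j(\theta)\ge0$ for all $j\le d$.
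\begin{itemize}
\item[(a)] If $0\le\theta'\le\theta$ coordinatewise, then $A_j(\theta')\ge A_j(\theta)$ for all $j\le d$.
\item[(b)] If $A_d(\theta)>0$, then $\theta\in\cS$.
\end{itemize}
\end{lem}

\begin{proof}
The series for $\theta'$ is the series for $\theta$ multiplied by $\exp(\sum_p(\theta_p-\theta'_p)t^p)$, which has nonnegative coefficients and constant term one. This proves (a). Differentiating (\ref{A}) gives $jA_j=A_{j-1}-\sum_{p\le j}p\theta_pA_{j-p}\le A_{j-1}$ for $1\le j\le d$, and (b) follows.
\end{proof}

\section{Hypersurfaces with points of equal multiplicity}\label{equal}

Let all $r$ points have multiplicity $m$, where $1\le m\le d$, and put $p=d-m+1$. Only the coordinate $\theta=\theta_p$ is then present, and
$$A_j(\theta)=\sum_{0\le k\le j/p}\frac{(-\theta)^k}{k!\,(j-pk)!}.$$
Let $\tau_{d,p}$ be the supremum of those $\theta\ge0$ for which $A_j(\theta)\ge0$ for all $j\le d$. We have $0<\tau_{d,p}\le1/p!$, since $A_p(\theta)=1/p!-\theta$. If $\theta$ has this property and $0\le\theta'<\theta$, then
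$$A_j(\theta')=\sum_{0\le k\le j/p}A_{j-pk}(\theta)\frac{(\theta-\theta')^k}{k!}>0\qquad(j\le d),$$
because the term with $k=\lfloor j/p\rfloor$ is positive. Thus $A_1,\dots,A_d$ are all positive below $\tau_{d,p}$, and at each point above $\tau_{d,p}$ one of them is negative. At $\tau_{d,p}$ they are nonnegative and not all positive, so $A_d(\tau_{d,p})=0$ by Lemma \ref{region}(b). Hence $\tau_{d,p}$ is the least positive zero of $A_d$. Theorem \ref{T} and (\ref{conv}) now give the following.

\begin{coro}\label{C1}
Fix $1\le m\le d$ and $\varepsilon>0$, put $p=d-m+1$, and let $n$ be large. If $r\le(\tau_{d,p}-\varepsilon)n^p$, then
$$\dim\cL=\sum_{0\le k\le d/p}(-1)^k\binom rk\binom{n-1+d-pk}{n-1}>0.$$
If $r\ge(\tau_{d,p}+\varepsilon)n^p$, then $\cL=0$. Consequently, the largest number of general points of $\PP^{n-1}$ at which a hypersurface of degree $d$ can have multiplicity at least $m$ is $(\tau_{d,p}+o(1))n^p$.
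\end{coro}

\begin{rmk}\label{herm}
For $p=2$ we have $d!A_d(\theta)=\theta^{d/2}\mathsf H_d(1/(2\sqrt\theta))$, where $\mathsf H_d$ is the Hermite polynomial for the weight $e^{-x^2}$. So $\tau_{d,2}=1/(4\zeta_d^2)$, where $\zeta_d$ is the largest zero of $\mathsf H_d$. Since $\zeta_d^2\sim2d$ \cite[Section 6.32]{Sz}, we get $\tau_{d,2}\sim1/(8d)$. The value $\tau_{4,2}=\frac12-\frac1{\sqrt6}$ also arises in the heuristic count of Kipnis and Shamir \cite{KS} for the relinearization of quadratic systems.
\end{rmk}

\section{Hilbert series of power ideals}\label{series}

If the number of $p$-th powers is proportional to $n^p$, the quotient vanishes in a bounded degree. Theorem \ref{T} then proves the Fr\"oberg--Iarrobino formula in all degrees at once.

\begin{coro}\label{C2}
Fix $p\ge2$ and $\theta>0$ with $\theta\notin\{\tau_{j,p}:j\ge p\}$. Let $I$ be generated by the $p$-th powers of $r=(\theta+o(1))n^p$ general linear forms. For all large $n$, the Hilbert series of $R/I$ is $(1-t^p)^r/(1-t)^n$, truncated before its first nonpositive coefficient.
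\end{coro}

\begin{proof}
Since $\exp(t-\theta t^p)\to0$ as $t\to+\infty$, there is a first index $j$ with $A_j(\theta)\le0$, and $j\ge p$. If $A_j(\theta)=0$, the discussion in Section \ref{equal} gives $\theta=\tau_{j,p}$, which is excluded. So $A_j(\theta)<0$. Apply Theorem \ref{T}(i) with $d=j-1$ and Theorem \ref{T}(ii) with $d=j$. (If $j=p$, the first application is unnecessary.)
\end{proof}

\begin{rmk}
Let each generator range over an irreducible variety of forms that contains all powers of linear forms of that degree. Theorem \ref{T}(i), (ii) and Corollary \ref{C2} then hold for general members of these varieties. Indeed, the vanishing of a Koszul homology group in a given degree is an open condition, and Lemma \ref{kos} below recovers the Hilbert function. This applies to general forms, to their powers as in Nicklasson's conjecture \cite{Ni}, and to the products of powers of linear forms in \cite[Problem F]{FLOS}.
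\end{rmk}

\section{Monoid hypersurfaces of growing degree}\label{monoid}

A hypersurface of degree $d$ with a point of multiplicity $d-1$ is called a monoid. For such points the non-existence statement in Corollary \ref{C1} extends to unbounded degrees.

\begin{coro}\label{C3}
Suppose that $r/n\to\infty$ and $n^2/r\to\infty$, and fix $\varepsilon>0$. For large $n$, no hypersurface of degree $d\ge(1+\varepsilon)n^2/(8r)$ has multiplicity at least $d-1$ at $r$ general points of $\PP^{n-1}$.
\end{coro}

\begin{proof}
By Remark \ref{herm} we can fix $D$ with $\tau_{D,2}<\theta:=(1+\varepsilon)/(8D)$. Put $k=\lfloor\theta n^2/r\rfloor$, so that $k\to\infty$ and $n/k\to\infty$. Divide the variables into $k$ blocks whose sizes differ by at most one. Give each block $\lfloor r/k\rfloor$ squares of general linear forms in its own variables. Since $(r/k)/(n/k)^2\to\theta$, Corollary \ref{C1} shows that the quotient ring of each block vanishes in degree $D$. Their tensor product therefore vanishes in degree $kD\le(1+\varepsilon)n^2/(8r)$. By semicontinuity, the quotient by $r$ general squares vanishes in that degree, and hence in all higher degrees. Now use (\ref{dual}).
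\end{proof}

\section{Numerical values of the threshold}\label{numer}

Counting $\dim R_{m-1}$ independent conditions for each point would give the constant $(m-1)!/d!$. This equals $\tau_{d,p}$ when $d\ge2m-1$, since $A_d$ is then linear. Table \ref{tab} compares the two constants in some cases with $d\le2m-2$. For $m=d-1$ their ratio is asymptotic to $d/8$.

\begin{table}[htbp]
\centering
\caption{The threshold of Corollary \ref{C1} and the parameter count.}\label{tab}
\medskip
\begin{tabular}{cccccc}
\toprule
$d$&$m$&$p$&$\tau_{d,p}$&$(m-1)!/d!$&ratio\\
\midrule
4&3&2&0.09175&0.08333&1.10\\
5&4&2&0.06126&0.05000&1.23\\
6&4&3&0.00855&0.00833&1.03\\
6&5&2&0.04525&0.03333&1.36\\
10&9&2&0.02117&0.01111&1.91\\
20&19&2&0.00861&0.00263&3.27\\
\bottomrule
\end{tabular}
\end{table}

\section{Appendix}\label{app}

\subsection{Outline of the proof of Theorem \ref{T}}

By semicontinuity it suffices to find one good configuration, and we choose it at random. The homology of its Koszul complex in degree $N$ is the kernel of a random Laplacian. If this kernel is nonzero with probability bounded below, we can find an approximate null vector that is a polynomial of degree $O(\log^2n)$ in the underlying random variables. On such vectors the differential splits into two parts $Q_e+S_e$, indexed by subsets $e$ of the $N$ tensor factors. As $n\to\infty$ these parts satisfy simple algebraic relations. In the limit, an explicit operator $D$ intertwines the differential with that of a family of commuting projections. We show that $D$ is invertible when $\theta\in\cS$, which gives exactness. The same computation excludes null vectors when $A_N(\theta)<0$.

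Several ingredients have precedents. The polynomial $N!A_N$ is a weighted independence polynomial, and its positivity is a condition of Shearer's type \cite{Sh}. Its role for kernels of local Hamiltonians was found in \cite{SMLM}, and its sharpness was proved in \cite{HLSZ} for independently chosen generic subspaces on distinguishable tensor factors. Here the same product vectors act on every set of factors, the tensors are symmetric, and we need exact dimensions for all large $n$. Bounding random matrices through creation and annihilation operators is the method of \cite{BKNPW}. Passing from approximate Cuntz relations to exact ones in an ultrapower is used in \cite{Shl}. The operator $D$ is an analogue of the M\"obius polynomial of Cartier and Foata \cite{CF}. The proofs below do not use the theorems of these papers.

\subsection{A random power ideal}\label{model}

Fix $\theta\in[0,\infty)^d$. Let $V=\C^n$, let $\Sigma_k$ be the orthogonal projection of $V^{\otimes k}$ onto the symmetric tensors $\Sym^kV$, and put
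$$K=n^{2d+4},\qquad\mu=n^{-1/3}.$$
Take disjoint sets of labels $\Lambda_1,\dots,\Lambda_d$, with $|\Lambda_p|=K$ if $\theta_p>0$ and $\Lambda_p=\emptyset$ otherwise. Let $\Lambda$ be their union, and write $p_\alpha=p$ for $\alpha\in\Lambda_p$. For large $n$ there are unit vectors $v_\alpha\in V$ such that
\begin{gather}
|\langle v_\alpha,v_\beta\rangle|\le\mu\qquad(\alpha\ne\beta),\label{P1}\\
\Big\|\frac1K\sum_{\alpha\in\Lambda_p}(v_\alpha v_\alpha^*)^{\otimes k}-\binom{n+k-1}{k}^{-1}\Sigma_k\Big\|\le n^{-d-1}\qquad(k\le d,\ \theta_p>0).\label{P2}
\end{gather}
To see this, take the $v_\alpha$ independent and uniform on the unit sphere. A given pair violates (\ref{P1}) with probability $(1-\mu^2)^{n-1}$, which is smaller than any power of $1/n$. The matrix in (\ref{P2}) has mean zero by Schur's lemma, and its expected squared Hilbert--Schmidt norm is at most $1/K$. So each instance of (\ref{P2}) fails with probability at most $n^{-2}$. We fix vectors satisfying both conditions.

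Let $\omega_\alpha$, $\alpha\in\Lambda$, be independent Bernoulli variables with means
$$\eta_\alpha=\eta_{p}=\theta_pn^p/K=O(n^{-4})\qquad(\alpha\in\Lambda_p).$$
Regard $\ell_\alpha=v_\alpha^*$ as a linear form on $V$, and let $\mathbf f(\omega)$ be the family of the powers $\ell_\alpha^{p_\alpha}$ with $\omega_\alpha=1$. For any family $\mathbf f$ of forms, write $H_k(\mathbf f)_N$ for the degree $N$ part of its $k$-th Koszul homology. Thus $H_0(\mathbf f)=R/(\mathbf f)$, and $H_1(\mathbf f)$ is the module of syzygies modulo the Koszul syzygies.

\begin{thm}\label{R}
Let $1\le N\le d$. With probability tending to one as $n\to\infty$:
\begin{itemize}
\item[(a)] if $A_N(\theta)<0$, then $H_0(\mathbf f(\omega))_N=0$;
\item[(b)] if $\theta\in\cS$, then $H_1(\mathbf f(\omega))_N=0$.
\end{itemize}
\end{thm}

\subsection{From the random ideal to Theorem \ref{T}}

We need one standard fact.

\begin{lem}\label{kos}
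Let $\mathbf f$ be a finite family of forms of positive degrees with $H_1(\mathbf f)_j=0$ for all $j\le d$. Then every subfamily has the same property. Moreover, the Hilbert series of $R/(\mathbf f)$ agrees with $(1-t)^{-n}\prod_{f\in\mathbf f}(1-t^{\deg f})$ up to degree $d$.
\end{lem}

\begin{proof}
Remove a form $f$ of degree $p$, and call the remaining family $\mathbf f'$. There is an exact sequence
$$H_1(\mathbf f')_{j-p}\xrightarrow{\ f\ }H_1(\mathbf f')_j\to H_1(\mathbf f)_j\to H_0(\mathbf f')_{j-p}\xrightarrow{\ f\ }H_0(\mathbf f')_j\to H_0(\mathbf f)_j\to0.$$
Induction on $j$ gives $H_1(\mathbf f')_j=0$ for $j\le d$. The second multiplication by $f$ is injective for $j\le d$. Both claims follow by induction on the number of forms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
If $r_p\ge\dim R_p$ for some $p$, the general $p$-th powers span $R_p$, so $h_d=0$. In this case $a_d^+=0$ as well. Otherwise, dividing the series (\ref{FI}) by the factors $(1-t^q)^{r_q}$ with $q\ne p$ would give $\dim R_p-r_p\ge a_p>0$. We may therefore assume that $r_p\le n^p$ for all $p$.

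Suppose that one of (i)--(iii) fails along a sequence $n\to\infty$. Pass to a subsequence on which $r_p/n^p\to\theta_p$ for every $p$, so that (\ref{conv}) applies.

We first claim that if $\theta\in\cS$, then the conclusion of (i) holds for large $n$. Choose $\theta'\in\cS$ with $\theta'_p>\theta_p$ for all $p$, and form the random family with parameter $\theta'$. With probability tending to one it has at least $r_p$ members of degree $p$ for each $p$, and by Theorem \ref{R}(b) its $H_1$ vanishes up to degree $d$. By Lemma \ref{kos} the same vanishing holds for a subfamily with exactly $r_p$ members of each degree $p$. It is an open condition, so it holds for general linear forms. Lemma \ref{kos} then gives the claim.

Under the hypothesis of (i), we have $A_j(\theta)\ge0$ for $j\le d$ and $A_d(\theta)\ge\varepsilon$. So $\theta\in\cS$ by Lemma \ref{region}(b), and the claim applies.

Under the hypothesis of (ii), $A_N(\theta)<0$ for some $N\le d$. Choose $0<s<1$ with $A_N(s\theta)<0$. With probability tending to one, the random family with parameter $s\theta$ has at most $r_p$ members of each degree $p$, and by Theorem \ref{R}(a) its ideal contains $R_N$. Adding generators and using semicontinuity, we obtain $h_N=0$, so $h_d=0$.

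For (iii) we may assume, by the claim, that $\theta\notin\cS$. Then $a_d^+=o(n^d)$ by Lemma \ref{region}(b). Let $s_0=\sup\{s\in[0,1]:s\theta\in\cS\}>0$. By Lemma \ref{region}, $s\theta\in\cS$ for $s<s_0$ and $A_d(s_0\theta)=0$. Keep only $\lfloor sr_p\rfloor$ generators of each degree $p$ and apply the claim. This gives $\limsup h_d/n^d\le A_d(s\theta)$ for every $s<s_0$, and hence $h_d=o(n^d)$. Each case contradicts the assumed failure.
\end{proof}

\section{The limiting operators}\label{limit}

Fix $N\le d$ and write $[N]=\{1,\dots,N\}$. The letters $e,f$ now denote nonempty subsets of $[N]$, and $e^c=[N]\setminus e$. Let $\cH$ be a Hilbert space with a unitary representation $\pi\mapsto U_\pi$ of the symmetric group of $[N]$. For $B\subset[N]$, let $\cH_B$ be the subspace fixed by all permutations supported in $B$. Throughout this section we are given bounded operators $Q_e,S_e$ on $\cH$ that satisfy the following condition.

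\begin{cond}\label{cond}
For all $e$, $f$ and $\pi$:
\begin{itemize}
\item[(C1)] $U_\pi Q_eU_\pi^*=Q_{\pi e}$ and $U_\pi S_eU_\pi^*=S_{\pi e}$;
\item[(C2)] the $Q_e$ are commuting orthogonal projections;
\item[(C3)] $Q_eS_e=S_e$, and $Q_fS_e=0$ if $f\ne e$ and $f\cap e\ne\emptyset$;
\item[(C4)] $S_e$ commutes with $S_f$ and with $Q_f$ if $f\cap e=\emptyset$;
\item[(C5)] $\|S_e\psi\|^2=|e|!\,\theta_{|e|}\|\psi\|^2$ for $\psi\in\cH_e$.
\end{itemize}
\end{cond}

A \emph{matching} in $B$ is a set $M$, possibly empty, of pairwise disjoint nonempty subsets of $B$. Put $S_M=\prod_{e\in M}S_e$ and $Q_M=\prod_{e\in M}Q_e$. For $z\in[0,1]$ define
$$X_e(z)=Q_e+zS_e,\qquad D_B(z)=\sum_{M\text{ matching in }B}z^{|M|}S_M.$$
We omit $z$ when $z=1$. By (C1), $D_B(z)$ preserves $\cH_B$. The exponential formula applied to (\ref{A}) gives
\begin{equation}\label{match}
\sum_{M\text{ matching in }B}\ \prod_{e\in M}\big(-z^2|e|!\,\theta_{|e|}\big)=|B|!\,A_{|B|}(z^2\theta).
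\end{equation}

\subsection{Two identities}

\begin{lem}\label{inter}
We have
$$Q_fD_B(z)=\begin{cases}D_{B\setminus f}(z)X_f(z)&\text{if }f\subset B,\\ D_{B\setminus f}(z)Q_f&\text{otherwise.}\end{cases}$$
\end{lem}

\begin{proof}
Let $M$ be a matching in $B$. The factors of $S_M$ commute, so any one of them can be placed first. If $f\in M$, then $Q_fS_M=S_{M\setminus\{f\}}S_f$. If a member of $M$ other than $f$ meets $f$, then $Q_fS_M=0$. If no member meets $f$, then $Q_fS_M=S_MQ_f$. Sum over $M$, noting that the first case requires $f\subset B$.
\end{proof}

\begin{lem}\label{norm}
There is a constant $C$ such that, for all nonempty $B$, all $z\in[0,1]$ and all unit vectors $\psi\in\cH_B$,
$$\Big|\,\|D_B(z)\psi\|^2-|B|!\,A_{|B|}(z^2\theta)\Big|\le C\max_{e\subset B}\|X_e(z)\psi\|.$$
\end{lem}

\begin{proof}
Denote the maximum by $\epsilon$. It is bounded by a constant. We have $Q_e\psi=-zS_e\psi+O(\epsilon)$ for $e\subset B$. By (C4) and induction on $|M|$,
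\begin{equation}\label{QM}
Q_M\psi=(-z)^{|M|}S_M\psi+O(\epsilon)
\end{equation}
for every matching $M$ in $B$. If $e,f\subset B$ are distinct and intersect, (C3) gives $Q_fQ_e\psi=O(\epsilon)$. Therefore, when we expand the orthogonal projection $\Pi=\prod_{e\subset B}(1-Q_e)$ and apply it to $\psi$, only matchings contribute:
$$\Pi\psi=\sum_M(-1)^{|M|}Q_M\psi+O(\epsilon)=D_B(z)\psi+O(\epsilon).$$
Since $\Pi$ and the $Q_M$ are orthogonal projections, (\ref{QM}) also gives
$$\|\Pi\psi\|^2=\langle\psi,\Pi\psi\rangle=\sum_M(-1)^{|M|}\|Q_M\psi\|^2+O(\epsilon)=\sum_M(-z^2)^{|M|}\|S_M\psi\|^2+O(\epsilon).$$
For $e\in M$, the vector $S_{M\setminus\{e\}}\psi$ lies in $\cH_e$ by (C1). So (C5) and induction give $\|S_M\psi\|^2=\prod_{e\in M}|e|!\,\theta_{|e|}$. Now apply (\ref{match}).
\end{proof}

\subsection{Invertibility and exactness}

\begin{lem}\label{inv}
If $\theta\in\cS$, then $D_B$ is invertible on $\cH_B$ for every $B\subset[N]$.
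\end{lem}

\begin{proof}
We show by induction on $|B|$ that $D_B(z)$ is bounded below on $\cH_B$, uniformly in $z\in[0,1]$. For $B=\emptyset$ it is the identity. Let $B\neq\emptyset$, let $\psi\in\cH_B$ be a unit vector, and put $\epsilon=\|D_B(z)\psi\|$. For $e\subset B$ the vector $X_e(z)\psi$ belongs to $\cH_{B\setminus e}$, and Lemma \ref{inter} gives $\|D_{B\setminus e}(z)X_e(z)\psi\|\le\epsilon$. By the induction hypothesis, $\|X_e(z)\psi\|\le C\epsilon$. Lemmas \ref{norm} and \ref{region}(a) then give
$$\epsilon^2+C'\epsilon\ge|B|!\,A_{|B|}(z^2\theta)\ge|B|!\,A_{|B|}(\theta)>0.$$
Hence $\epsilon\ge c$ for some $c>0$ independent of $\psi$ and $z$.

Whenever $D_B(z)$ is invertible on $\cH_B$, its inverse has norm at most $1/c$. So $D_B(z')$ is invertible if $\|D_B(z')-D_B(z)\|<c$. Starting from $D_B(0)=1$, we reach $z=1$ in finitely many such steps.
\end{proof}

\begin{lem}\label{exact}
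Let $\theta\in\cS$. Suppose that vectors $\psi_e\in\cH$ satisfy $U_\pi\psi_e=\psi_{\pi e}$, $Q_e\psi_e=\psi_e$, and
\begin{equation}\label{cocycle}
X_f\psi_e=X_e\psi_f\quad\text{if }e\cap f=\emptyset,\qquad Q_f\psi_e=Q_e\psi_f\quad\text{if }e\cap f\ne\emptyset.
\end{equation}
Then there is $\psi\in\cH$ with $X_e\psi=\psi_e$ for all $e$.
\end{lem}

\begin{proof}
Put $\phi_e=D_{e^c}\psi_e$. By (C4), $Q_e\phi_e=\phi_e$. By Lemma \ref{inter}, $Q_f\phi_e$ equals $D_{(e\cup f)^c}X_f\psi_e$ if $e$ and $f$ are disjoint, and equals $D_{(e\cup f)^c}Q_f\psi_e$ otherwise. Thus (\ref{cocycle}) gives
$$Q_f\phi_e=Q_e\phi_f\qquad\text{for all }e,f.$$
The operator $G=\sum_fQ_f$ has finite spectrum and commutes with every $Q_e$ and $U_\pi$. Its range contains the range of each $Q_e$. Let $G^+$ be the inverse of $G$ on its range, extended by zero on its kernel. The vector $\phi=G^+\sum_f\phi_f$ lies in $\cH_{[N]}$, and
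$$Q_e\phi=G^+\sum_fQ_e\phi_f=G^+G\phi_e=\phi_e.$$
By Lemma \ref{inv} we can write $\phi=D_{[N]}\psi$ with $\psi\in\cH_{[N]}$. Lemma \ref{inter} gives $D_{e^c}X_e\psi=Q_e\phi=D_{e^c}\psi_e$. Both $X_e\psi$ and $\psi_e$ lie in $\cH_{e^c}$, where $D_{e^c}$ is injective. Hence they are equal.
\end{proof}

\section{Proof of Theorem \ref{R}}\label{random}

We return to the model of Section \ref{model}. Labels with $p_\alpha>N$ play no role in degree $N$, and we discard them. All vectors below are tensor-valued functions of $\omega$, with the $L^2$ norm. For a family $x=(x_\alpha)$ of such vectors, $\|x\|^2=\sum_\alpha\|x_\alpha\|^2$ unless another norm is specified. Constants may depend on $d$ and $\theta$.

\subsection{Operators on vectors of low level}

Put $\chi_\alpha=(\omega_\alpha-\eta_\alpha)/\sqrt{\eta_\alpha(1-\eta_\alpha)}$. The products $\chi_J=\prod_{\alpha\in J}\chi_\alpha$, $J\subset\Lambda$, form an orthonormal basis of the scalar functions. The \emph{level} of a vector is the largest $|J|$ in its expansion, which is its degree as a multilinear polynomial in $\omega$. Define
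$$b_\alpha^*\chi_J=\begin{cases}\chi_{J\cup\{\alpha\}}&\text{if }\alpha\notin J,\\0&\text{if }\alpha\in J,\end{cases}\qquad
\nu_\alpha=b_\alpha^*b_\alpha,\qquad
\rho_\alpha=\sqrt{1-\eta_\alpha}\,b_\alpha+\sqrt{\eta_\alpha}\,(1-\nu_\alpha),$$
where $b_\alpha$ is the adjoint of $b_\alpha^*$. Operators of this kind with different labels commute, and $b_\alpha b_\alpha^*=1-\nu_\alpha$. The vector $\rho_\alpha x$ is $\sqrt{\eta_\alpha}$ times the result of setting $\omega_\alpha=1$ in $x$. Therefore
\begin{equation}\label{rho}
\nu_\alpha\rho_\alpha=0,\qquad\|\rho_\alpha x\|=\|\omega_\alpha x\|,\qquad
\omega_\alpha x=\big(\sqrt{\eta_\alpha}+\sqrt{1-\eta_\alpha}\,b_\alpha^*\big)\rho_\alpha x.
\end{equation}
We call a sequence of vectors, indexed by $n$, \emph{low} if its level is $O(\log^2n)$. Put $\kappa=\log^3n$. For large $n$ a low vector has level at most $\kappa$, and so
\begin{equation}\label{number}
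\sum_\alpha\|b_\alpha x\|^2\le\kappa\|x\|^2.
\end{equation}

Index the tensor factors by $[N]$, or by a subset of $[N]$ for tensors of smaller order. Let $P_{\alpha,e}$ be the projection that acts as $v_\alpha v_\alpha^*$ on each factor in $e$. Let $\partial_{\alpha,e}$ contract the factors in $e$ with $v_\alpha^*$. Then $\partial_{\alpha,e}^*$ inserts $v_\alpha$ in these factors, and $P_{\alpha,e}=\partial_{\alpha,e}^*\partial_{\alpha,e}$. Let $\Sigma_e$ symmetrize the factors in $e$. From (\ref{P1}) and (\ref{P2}) we get
\begin{gather}
\|P_{\beta,f}P_{\alpha,e}\|\le\mu\qquad\text{if }\alpha\ne\beta\text{ and }e\cap f\ne\emptyset,\label{coh}\\
\eta_p\sum_{\alpha\in\Lambda_p}P_{\alpha,e}=\begin{cases}p!\,\theta_p\Sigma_e+O(1/n)&\text{if }|e|=p,\\O(1/n)&\text{if }|e|>p.\end{cases}\label{design}
\end{gather}
For $|e|=p$, with all sums over $\alpha\in\Lambda_p$, define
$$Q_e=\sum_\alpha\nu_\alpha P_{\alpha,e},\qquad S_e=\sqrt{\eta_p}\sum_\alpha b_\alpha^*P_{\alpha,e},\qquad X_e=\sqrt{1-\eta_p}\,Q_e+S_e,$$
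and, for a family $x=(x_\alpha)_{\alpha\in\Lambda_p}$, put $L_e(x)=\sum_\alpha b_\alpha^*\partial_{\alpha,e}^*x_\alpha$. For a single vector $x$ we then have
\begin{equation}\label{SL}
S_ex=L_e\big((\sqrt{\eta_p}\,\partial_{\alpha,e}x)_\alpha\big),\qquad X_ex=L_e\big((\rho_\alpha\partial_{\alpha,e}x)_\alpha\big).
\end{equation}

\begin{lem}\label{est}
Let $x,x',y$ be families indexed by $\Lambda_{|e|}$ whose members have level at most $\kappa$. Then
\begin{gather}
\Big\|\sum_\alpha b_\alpha^*y_\alpha\Big\|^2\le(1+\kappa)\|y\|^2,\label{E1}\\
\Big|\langle L_e(x),L_e(x')\rangle-\sum_\alpha\langle x_\alpha,(1-\nu_\alpha)x'_\alpha\rangle\Big|\le\mu\kappa\|x\|\|x'\|.\label{E2}
\end{gather}
If $f\cap e\ne\emptyset$ and $P_{\alpha,e}y_\alpha=y_\alpha$ for all $\alpha$, then
\begin{equation}\label{E3}
Q_f\sum_\alpha b_\alpha^*y_\alpha=\mathbf 1_{|e|=|f|}\sum_\alpha b_\alpha^*P_{\alpha,f}y_\alpha+O(\mu\kappa^{3/2}\|y\|).
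\end{equation}
\end{lem}

\begin{proof}
For two families $y,y'$, the inner product $\langle b_\alpha^*y_\alpha,b_\beta^*y'_\beta\rangle$ equals $\langle y_\alpha,(1-\nu_\alpha)y'_\alpha\rangle$ if $\alpha=\beta$, and equals $\langle b_\beta y_\alpha,b_\alpha y'_\beta\rangle$ otherwise. By the Cauchy--Schwarz inequality and (\ref{number}),
$$\sum_{\alpha\ne\beta}\|b_\beta y_\alpha\|\,\|b_\alpha y'_\beta\|\le\kappa\|y\|\|y'\|.$$
This proves (\ref{E1}). In (\ref{E2}) each off-diagonal term has the additional factor $\langle v_\alpha,v_\beta\rangle^{|e|}$, whose modulus is at most $\mu$.

In (\ref{E3}), the terms in which $Q_f$ uses the label $\alpha$ give the main term, because $\nu_\alpha b_\alpha^*=b_\alpha^*$. The remainder is $\sum_\alpha b_\alpha^*w_\alpha$, where $w_\alpha=\sum_{\beta\in\Lambda_{|f|}\setminus\{\alpha\}}\nu_\beta P_{\beta,f}y_\alpha$. On each $\chi_J$ occurring in $y_\alpha$, at most $\kappa$ of the $\nu_\beta$ are nonzero. So (\ref{coh}) gives $\|w_\alpha\|\le\kappa\mu\|y_\alpha\|$, and (\ref{E1}) finishes the proof.
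\end{proof}

We now check Condition \ref{cond} approximately. The error terms below are operator norm bounds on low vectors, and all of them tend to zero.

Condition (C1) holds exactly, with $U_\pi$ permuting the tensor factors. The operator $Q_e$ is self-adjoint, and acts on the coefficient of $\chi_J$ as $\sum_{\alpha\in J\cap\Lambda_{|e|}}P_{\alpha,e}$. Two projections $P_{\alpha,e}$ and $P_{\beta,f}$ commute if $\alpha=\beta$ or $e\cap f=\emptyset$. In the remaining case (\ref{coh}) applies. Thus $Q_e^2-Q_e$ and $Q_eQ_f-Q_fQ_e$ are $O(\mu\kappa^2)$. This is the approximate form of (C2), and it shows that $Q_e$ is uniformly bounded.

By (\ref{SL}), (\ref{E2}) and (\ref{design}), for $|e|=p$ we have
$$\|S_ex\|^2=\big\langle x,(p!\,\theta_p\Sigma_e-\eta_pQ_e)x\big\rangle+O(\mu\kappa)\|x\|^2.$$
This gives (C5) approximately, and shows that $S_e$ is uniformly bounded.

If $f\ne e$ and $|f|=|e|=p$, then $|e\cup f|>p$. So (\ref{E1}) and (\ref{design}) give
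\begin{equation}\label{diag}
\sqrt{\eta_p}\sum_{\alpha\in\Lambda_p}b_\alpha^*P_{\alpha,e\cup f}=O\big(\sqrt{\kappa/n}\big).
\end{equation}
Applying (\ref{E3}) with $y_\alpha=\sqrt{\eta_p}P_{\alpha,e}x$ and using (\ref{diag}), we obtain (C3) approximately. Finally, let $e$ and $f$ be disjoint. Then $S_eS_f=S_fS_e$ exactly. The commutator $Q_fS_e-S_eQ_f$ is zero if $|e|\ne|f|$, and equals the left side of (\ref{diag}) if $|e|=|f|$. This gives (C4) approximately.

We also record a consequence of (\ref{rho}), (\ref{SL}) and (\ref{E2}). For low $x$,
\begin{equation}\label{energy}
\sum_{\alpha\in\Lambda_{|e|}}\|\omega_\alpha\partial_{\alpha,e}x\|^2=(1+O(\mu\kappa))\|X_ex\|^2\le C\|x\|^2.
\end{equation}

Given an infinite set of values of $n$, fix a free ultrafilter on it. Consider the norm-bounded low sequences $(x_n)$ of $V^{\otimes N}$-valued vectors, with the form $\lim\langle x_n,y_n\rangle$ taken along the ultrafilter. Divide by the null space and complete, obtaining a Hilbert space $\cH$. The operators $U_\pi,Q_e,S_e$ are uniformly bounded on low vectors and raise the level by at most one. They therefore induce bounded operators on $\cH$, and \emph{the induced operators satisfy Condition \ref{cond} exactly}. Since $\eta_p\to0$, the operator $X_e$ induces $Q_e+S_e$, in agreement with the notation of Section \ref{limit}.

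\subsection{From homology to approximate null vectors}

For a symmetric tensor $F$, let $\partial_\alpha F$ be its contraction with $p_\alpha$ copies of $v_\alpha^*$. Spaces of tensors of negative order are taken to be zero. The dual of $R_j$ is $\Sym^jV$, and the transpose of multiplication by $\ell_\alpha^{p_\alpha}$ is $\partial_\alpha$. Define three spaces of functions of $\omega$:
\begin{itemize}
\item $\cC^0$ consists of the functions $F$ with values in $\Sym^NV$;
\item $\cC^1$ consists of the families $F_\alpha=\omega_\alpha F_\alpha$ with values in $\Sym^{N-p_\alpha}V$, with squared norm $\sum_\alpha\binom N{p_\alpha}\|F_\alpha\|^2$;
\item $\cC^2$ consists of the families $F_{\alpha\beta}=\omega_\alpha\omega_\beta F_{\alpha\beta}=-F_{\beta\alpha}$ with values in $\Sym^{N-p_\alpha-p_\beta}V$, with squared norm $\sum_{\alpha\ne\beta}\|F_{\alpha\beta}\|^2$.
\end{itemize}
Define $\delta_0:\cC^0\to\cC^1$ and $\delta_1:\cC^1\to\cC^2$ by
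$$(\delta_0F)_\alpha=\omega_\alpha\partial_\alpha F,\qquad(\delta_1F)_{\alpha\beta}=\omega_\alpha\omega_\beta(\partial_\beta F_\alpha-\partial_\alpha F_\beta).$$
These maps act separately at each $\omega$, where they form the beginning of the dual Koszul complex of $\mathbf f(\omega)$ in degree $N$. So the Laplacians $\Delta_0=\delta_0^*\delta_0$ and $\Delta_1=\delta_0\delta_0^*+\delta_1^*\delta_1$ satisfy
$$\dim\ker\Delta_k(\omega)=\dim H_k(\mathbf f(\omega))_N\qquad(k=0,1).$$

The maps $\delta_k$ raise the level by at most two, and their adjoints do not raise it. By (\ref{energy}), applied to $F$ or to each $F_\alpha$, the $\delta_k$ are uniformly bounded on low vectors. So are their adjoints, since $\|\delta_k^*y\|^2=\langle y,\delta_k\delta_k^*y\rangle\le C\|y\|\|\delta_k^*y\|$ for low $y$. Hence there is a constant $C_0\ge1$ with $\|\Delta_kx\|\le C_0\|x\|$ for low $x$ and large $n$.

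\begin{lem}\label{filter}
Let $k\in\{0,1\}$. Suppose that, along a sequence $n\to\infty$, the probability of $H_k(\mathbf f(\omega))_N\ne0$ is at least $c>0$. Then along this sequence there are low unit vectors $F\in\cC^k$ with $\langle F,\Delta_kF\rangle\to0$.
\end{lem}

\begin{proof}
Let $\Pi_0$ be the orthogonal projection onto $\ker\Delta_k$. It acts separately at each $\omega$. For $k=0$, let $s_i$ run over an orthonormal basis of $\Sym^NV$, viewed as constant functions. For $k=1$, take an orthonormal basis of each summand $\Sym^{N-p_\alpha}V$ for the weighted norm, and multiply it by $\omega_\alpha$. In either case the nonzero $s_i(\omega)$ form an orthonormal basis of the fibre at $\omega$. Thus
$$\sum_i\|\Pi_0s_i\|^2=\E\dim\ker\Delta_k(\omega)\ge c,\qquad\sum_i\|s_i\|^2=O(n^N).$$
Normalizing a suitable $s_i$ gives a unit vector $\xi$ of level at most one with $\|\Pi_0\xi\|^2\ge c'n^{-N}$, where $c'>0$.

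Put $\gamma=(\log n)^{-1/4}$, $T=\lceil\log^2n\rceil$, and $\xi_j=(1-\gamma C_0^{-2}\Delta_k)^j\xi$ for $0\le j\le T$. These vectors have level at most $2T+1$, and $\Pi_0\xi_j=\Pi_0\xi\neq0$. If $\langle\xi_j,\Delta_k\xi_j\rangle\ge\gamma\|\xi_j\|^2$, then
$$\|\xi_{j+1}\|^2\le\big(1-2\gamma^2C_0^{-2}+\gamma^2C_0^{-2}\big)\|\xi_j\|^2.$$
If this held for every $j<T$, we would have $c'n^{-N}\le\|\xi_T\|^2\le\exp(-C_0^{-2}\log^{3/2}n)$, which is false for large $n$. So some $F=\xi_j/\|\xi_j\|$ satisfies $\langle F,\Delta_kF\rangle<\gamma$.
\end{proof}

\subsection{Proof of part (a)}

Suppose that (a) fails. Along a subsequence, Lemma \ref{filter} gives low unit vectors $F\in\cC^0$ with $\|\delta_0F\|\to0$. By (\ref{energy}), $\|X_eF\|\to0$ for every $e$. In the space $\cH$ built on this subsequence, these vectors define a unit vector $\psi\in\cH_{[N]}$ with $X_e\psi=0$ for all $e$. Lemma \ref{norm} then gives
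$$N!\,A_N(\theta)=\|D_{[N]}\psi\|^2\ge0,$$
contrary to the hypothesis. \qed

\subsection{Proof of part (b)}

Suppose that (b) fails. Along a subsequence, Lemma \ref{filter} gives low unit vectors $F\in\cC^1$ with
\begin{equation}\label{harm}
\|\delta_1F\|\to0,\qquad\|\delta_0^*F\|\to0.
\end{equation}
Put $g_\alpha=\rho_\alpha F_\alpha$. By (\ref{rho}), $\nu_\alpha g_\alpha=0$ and $\|g_\alpha\|=\|F_\alpha\|$. For each $e$ define
$$\psi_e=L_e(g)=\sum_{\alpha\in\Lambda_{|e|}}b_\alpha^*\partial_{\alpha,e}^*g_\alpha,$$
where the symmetric tensor $g_\alpha$ is placed on the factors in $e^c$. These vectors are low, and $U_\pi\psi_e=\psi_{\pi e}$. By (\ref{E2}),
\begin{equation}\label{one}
\sum_e\|\psi_e\|^2=\sum_\alpha\binom N{p_\alpha}\|F_\alpha\|^2+o(1)=1+o(1).
\end{equation}

We verify the other hypotheses of Lemma \ref{exact} in the limit. Put
$$Z_{e,f}=\mathbf 1_{|e|=|f|}\sum_{\alpha\in\Lambda_{|e|}}b_\alpha^*P_{\alpha,f}\partial_{\alpha,e}^*g_\alpha.$$
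The tensor $P_{\alpha,f}\partial_{\alpha,e}^*g_\alpha$ has $v_\alpha$ in every factor of $e\cup f$. On the other factors it is the contraction of $g_\alpha$ with $|f\setminus e|$ copies of $v_\alpha^*$. Since $g_\alpha$ is symmetric, and $|f\setminus e|=|e\setminus f|$ when $|e|=|f|$, we have $Z_{e,f}=Z_{f,e}$. Also $Z_{e,e}=\psi_e$.

If $e\cap f\ne\emptyset$, then (\ref{E3}) gives $Q_f\psi_e=Z_{e,f}+o(1)$. Hence
\begin{equation}\label{meet}
Q_e\psi_e=\psi_e+o(1),\qquad Q_f\psi_e=Q_e\psi_f+o(1).
\end{equation}

Now let $e\cap f=\emptyset$, and write $X_f=\sum_{\beta\in\Lambda_{|f|}}b_\beta^*\rho_\beta P_{\beta,f}$. The terms of $X_f\psi_e$ with $\beta=\alpha$ add up to $\sqrt{1-\eta_{|e|}}\,Z_{e,f}$, and they cancel the corresponding terms of $X_e\psi_f$. What remains is
$$X_f\psi_e-X_e\psi_f=\sum_{\substack{\alpha\in\Lambda_{|e|},\ \beta\in\Lambda_{|f|}\\\alpha\ne\beta}}
b_\alpha^*\partial_{\alpha,e}^*\,b_\beta^*\partial_{\beta,f}^*\;\rho_\alpha\rho_\beta(\partial_\beta F_\alpha-\partial_\alpha F_\beta).$$
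Apply (\ref{E2}) to the sum over $\alpha$, and then to the sum over $\beta$. Together with (\ref{rho}) and (\ref{harm}), this yields
\begin{equation}\label{disj}
\|X_f\psi_e-X_e\psi_f\|\le(1+\mu\kappa)\|\delta_1F\|\to0.
\end{equation}

It remains to use the second limit in (\ref{harm}). With our choice of norm on $\cC^1$, and by the last identity in (\ref{rho}),
$$\delta_0^*F=\sum_e\sum_{\alpha\in\Lambda_{|e|}}\partial_{\alpha,e}^*F_\alpha
=\sum_e\Big(\sqrt{1-\eta_{|e|}}\,\psi_e+\sqrt{\eta_{|e|}}\sum_{\alpha\in\Lambda_{|e|}}\partial_{\alpha,e}^*g_\alpha\Big).$$
Let $\phi$ be any norm-bounded low sequence. By (\ref{SL}), (\ref{E2}), (\ref{design}) and $\nu_\alpha g_\alpha=0$,
$$\langle S_e\phi,\psi_e\rangle=\Big\langle\phi,\sqrt{\eta_{|e|}}\sum_{\alpha\in\Lambda_{|e|}}\partial_{\alpha,e}^*g_\alpha\Big\rangle+o(1).$$
Moreover, $\langle Q_e\phi,\psi_e\rangle=\langle\phi,\psi_e\rangle+o(1)$ by (\ref{meet}). It follows that
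\begin{equation}\label{orth}
\sum_e\langle X_e\phi,\psi_e\rangle=\langle\phi,\delta_0^*F\rangle+o(1)\to0.
\end{equation}

Pass to the space $\cH$ built on the subsequence. By (\ref{meet}) and (\ref{disj}), the vectors $\psi_e\in\cH$ satisfy the hypotheses of Lemma \ref{exact}. So there is $\psi\in\cH$ with $X_e\psi=\psi_e$ for all $e$. By (\ref{orth}) and density, $\sum_e\langle X_e\phi,\psi_e\rangle=0$ for every $\phi\in\cH$. Taking $\phi=\psi$ gives $\sum_e\|\psi_e\|^2=0$, which contradicts (\ref{one}). This completes the proof of Theorem \ref{R}, and with it the proof of Theorem \ref{T}. \qed

\end{document}
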